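\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{times}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
 \newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
 \newtheorem{remark}{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title[Dispersive Flow]
{A short proof of local existence and uniqueness for a third-order
dispersive flow into compact almost Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q53; Secondary 35Q55, 53C15}
\keywords{Dispersive flow, skew-symmetry, energy method, smoothing effect}

\begin{abstract}
We give a short, self-contained proof of Onodera's theorem on the
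time-local solvability of a third-order dispersive flow of open curves
in a compact almost Hermitian manifold. We write the flow as a system
in Euclidean space whose second-order coefficient is skew-symmetric.
A single weighted inequality then gives the a priori bounds, the
uniqueness, and the fact that the solution stays on the manifold.
Neither the curvature tensor nor the covariant derivatives of the almost
complex structure enter the argument.
\end{abstract}
\maketitle

\section{Introduction}
\label{section:introduction}
Let $N$ be a compact manifold carrying an almost complex structure $J$
and a Hermitian metric $g$. For a mapping $u(t,x)$ into $N$, write
$\nabla_x$ for the Levi-Civita covariant derivative along $u$ in the
variable $x$. Given real constants $a\ne0$ and $b$, we study the problem
\begin{alignat}{2}
u_t&=a\,\nabla_x^2u_x+J_u\nabla_xu_x+b\,g_u(u_x,u_x)u_x
&\quad\text{in}\quad&\RR\times\RR,
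\label{equation:pde}\\
u(0,x)&=u_0(x)&\quad\text{in}\quad&\RR.
\label{equation:data}
\end{alignat}
For $N=\mathbb{S}^2$ and $b=a/2$, this is the model of Fukumoto and
Miyazaki \cite{FM} for a vortex filament with axial flow. The excluded
case $a=b=0$ is the equation of one-dimensional Schr\"odinger maps.

We first recall the earlier work. The sphere-valued model was solved by
Nishiyama and Tani \cite{NT}. Onodera \cite{Onodera1} treated closed
curves in K\"ahler manifolds by estimating the $L^2$-norms of
$\nabla_x^ju_x$. When $\nabla J\ne0$, these estimates lose a derivative.
In \cite{Onodera} he recovered the derivative on the real line by a gauge
transformation of $\nabla_x^mu_x$. Chihara and Onodera \cite{CO} then did
so for closed curves, using a pseudodifferential operator on the pull-back
bundle. These three papers construct $N$-valued parabolic approximations
and estimate them by commuting covariant derivatives, which requires the
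symmetries of the curvature tensor. Uniqueness is a separate computation
with a moving frame of the normal bundle. It is carried out in
\cite{Onodera1} and quoted in \cite{Onodera}.

Our aim is to prove the main theorem of \cite{Onodera} without these
geometric computations. We fix an isometric embedding of $N$ into some
$\RR^d$, which exists by Nash's theorem \cite{Nash}, and regard $N$ as a
submanifold of $\RR^d$. Dependence on $N$ includes dependence on $J$, $g$
and this embedding. The function spaces are those of \cite{Onodera}.

\begin{definition}
The space $H^{m+1}(\RR;N)$ consists of the continuous curves
$u:\RR\to N$ for which
$$
\|u_x\|_{H^m(\RR;TN)}^2
=\sum_{j=0}^m\int_\RR g(\nabla_x^ju_x,\nabla_x^ju_x)\,dx<\infty .
$$
For an interval $I$, the notation $u\in C(I;H^{m+1}(\RR;N))$ means that
$u\in C(I\times\RR;N)$ and $u_x\in C(I;H^m(\RR;\RR^d))$.
\end{definition}

\begin{theorem}[{Onodera \cite[Theorem~1.1]{Onodera}}]
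\label{theorem:main}
Suppose that $(N,J,g)$ is compact and almost Hermitian, $a\ne0$,
$b\in\RR$, and $m\geqslant4$ is an integer. For every
$u_0\in H^{m+1}(\RR;N)$, the problem
\eqref{equation:pde}--\eqref{equation:data} has exactly one solution
$u\in C([-T,T];H^{m+1}(\RR;N))$, where $T>0$ is determined by $a$, $b$,
$N$ and $\|u_{0x}\|_{H^4(\RR;TN)}$ alone.
\end{theorem}

We deduce this from a result on $\RR^d$-valued systems
\begin{equation}
v_t=F(v):=a\,v_{xxx}+B(v,v_x)v_{xx}+f(v,v_x),
\qquad v(0)=v_0,
\label{equation:system}
\end{equation}
which satisfy the following hypothesis. Here $\mathscr{B}^\infty$ is the
class of smooth functions on $\RR^d$ that are bounded together with each
of their derivatives.
\begin{itemize}
\item[(H)]
$B(y,p)$ is a real \emph{skew-symmetric} $d\times d$ matrix whose entries
are polynomials of degree at most one in $p\in\RR^d$. The components of
$f(y,p)\in\RR^d$ are homogeneous cubic polynomials in $p$. The
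coefficients of all these polynomials are $\mathscr{B}^\infty$-functions
of $y$.
\end{itemize}

\begin{theorem}
\label{theorem:system}
Assume {\rm(H)} and $a\ne0$. Let $v_0\in C(\RR;\RR^d)$ satisfy
$v_{0x}\in H^m$ for an integer $m\geqslant4$, and let
$\|v_{0x}\|_{H^4}\leqslant r$. There are positive constants $T$ and $K$,
depending only on $a$, $B$, $f$ and $r$, such that \eqref{equation:system}
has a unique solution $v\in C([-T,T]\times\RR;\RR^d)$ with
$v_x\in C([-T,T];H^m)$, and $\|v_x(t)\|_{H^4}\leqslant K$ for
$|t|\leqslant T$.
\end{theorem}

Let us explain the idea. When \eqref{equation:pde} is written in $\RR^d$,
the second fundamental form contributes a coefficient of size $|u_x|$ in
front of $u_{xx}$. This need not be integrable, so a bounded scalar weight
cannot be expected to absorb its symmetric part. However, the normal
component of $u_{xx}$ is quadratic in $u_x$. We may therefore change the
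action of the coefficient on normal vectors at the cost of a cubic term in
$u_x$, and we use this freedom to make it skew-symmetric.

After that, no structure of the first-order terms is needed. Each
derivative $Z=\p_x^kv$ of a solution of \eqref{equation:system} satisfies
$$
Z_t=aZ_{xxx}+BZ_{xx}+O(h|Z_x|)+\text{lower order terms},
\qquad h^2=|v_x|^2+|v_{xx}|^2 .
$$
If $a>0$ and we pair this equation with $(1+\int_x^\infty h^2)Z$, the
dispersion produces $-\frac{3a}2\int h^2|Z_x|^2$, which absorbs all the
first-order terms at once. The same inequality applies to the difference
of two solutions, and to the difference between $v$ and its projection
onto $N$. Hence uniqueness needs no new computation, and the approximate
solutions need not take values in $N$.

The ingredients have the following sources. The weighted identity for
$\p_x^3$ is Kato's \cite{Kato}. The use of a primitive of the square of a
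first-order coefficient as a weight is taken from \cite{Onodera}, where it
is credited to Tarama (compare \cite{Tarama}). Parabolic regularization
and the argument for continuity in time are standard and also appear in
\cite{Onodera}. So does the nearest point projection, which is applied
there to the parabolic approximations. Writing the second fundamental form
skew-symmetrically is a familiar device for harmonic maps; see H\'elein
\cite{Helein} and Rivi\`ere \cite{Riviere}. The closest result to
Theorem~\ref{theorem:system} that we know is Akhunov's \cite{Akhunov},
which treats quasilinear third-order systems by a similar energy estimate
with a fixed weight. It requires smoother data with polynomial decay, and
so does not cover Theorem~\ref{theorem:main}. Our contribution is the
reduction to (H) and the use of one inequality for all three purposes. No
result of these works is used in the proofs.

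The paper is arranged as follows. Section~\ref{section:note} reduces
\eqref{equation:pde} to \eqref{equation:system}.
Section~\ref{section:parabolic} provides approximate solutions, and
Section~\ref{section:energy} contains the weighted inequality and its
consequences. Both theorems are proved in Section~\ref{section:proof}.

\section{Geometric Preliminaries}
\label{section:note}
We write $\|\cdot\|$ for the norm of $L^2(\RR)$ and
$\|Z\|_{H^k}^2=\sum_{j=0}^k\|\p_x^jZ\|^2$. Integrals without limits are
taken over $\RR$ in $x$. We use freely the inequality
$\|Z\|_{L^\infty}\leqslant\|Z\|_{H^1}$ and the interpolation inequalities
between the $H^k$-norms.

A \emph{monomial} in $v:\RR\to\RR^d$ is an expression
$$
\mathcal{M}=c(v)(\p_x^{j_1}v,\dots,\p_x^{j_n}v),
\qquad n\geqslant2,\quad j_1\geqslant\dots\geqslant j_n\geqslant1,
$$
where $c(y)$ is an $n$-linear map with entries in $\mathscr{B}^\infty$.
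Its \emph{order} is $j_1+\dots+j_n$. Estimating every factor but the first
in $L^\infty$, we get
\begin{equation}
\|\mathcal{M}\|\leqslant C\|v_x\|_{H^{j_2}}^{n-1}\|\p_x^{j_1}v\|.
\label{equation:monomial}
\end{equation}

Since $N$ is compact, there are $\delta>0$ and
$\pi\in C_0^\infty(\RR^d;\RR^d)$ such that $\pi$ is the nearest point
projection onto $N$ on the set
$N_\delta=\{y\mid\operatorname{dist}(y,N)<\delta\}$. For $y\in N_\delta$,
the vector $y-\pi(y)$ is normal to $N$ at $\pi(y)$. For $y\in N$, the
matrix $P(y)=d\pi_y$ is the orthogonal projection onto $T_yN$, and
$S(y)=J_yP(y)$ is skew-symmetric because $g$ is Hermitian. Composing with
$\pi$ and multiplying by a cut-off function, we extend $P$ and $S$ to
$C_0^\infty$-functions on $\RR^d$ with symmetric and skew-symmetric values
respectively.

Along a curve $u$ in $N$ we abbreviate $P=P(u)$, so that
$P_x=dP_u(u_x)=d^2\pi_u(u_x,\cdot)$. A tangent vector field $V=PV$ along
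$u$ satisfies
\begin{equation}
\nabla_xV=PV_x=V_x-P_xV.
\label{equation:covariant}
\end{equation}

\begin{lemma}
\label{lemma:norm}
Let $m\geqslant1$. A continuous curve $u$ in $N$ belongs to
$H^{m+1}(\RR;N)$ if and only if $u_x\in H^m(\RR;\RR^d)$. Moreover,
$\|u_x\|_{H^m}$ is bounded in terms of $m$, $N$ and
$\|u_x\|_{H^m(\RR;TN)}$.
\end{lemma}

\begin{proof}
By \eqref{equation:covariant} and induction,
$D_j=\nabla_x^ju_x-\p_x^{j+1}u$ is a sum of monomials of order $j+1$.
We have $|D_1|\leqslant C|u_x|^2$, and
$\|u_x\|_{L^\infty}^2\leqslant2\|u_x\|\|\nabla_xu_x\|$ because
$\p_x|u_x|^2=2u_x\cdot\nabla_xu_x$. Together with
$|\nabla_xu_x|\leqslant|u_{xx}|$, this settles the case $m=1$. For
$j\geqslant2$, the monomials in $D_j$ have $j_1\leqslant j$ and
$j_2\leqslant j-1$, so \eqref{equation:monomial} bounds $\|D_j\|$ in terms
of $\|u_x\|_{H^{j-1}}$. The lemma follows by induction on $m$.
\end{proof}

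The next lemma is the only place where the form of \eqref{equation:pde}
is used.

\begin{lemma}
\label{lemma:reduction}
With $[\cdot,\cdot]$ denoting the commutator of matrices, set
\begin{align*}
B(y,p)&=3a\,[P(y),dP_y(p)]+S(y),\\
f(y,p)&=-5a\,(dP_y(p))^2p-a\,d^3\pi_y(p,p,p)+b\,|p|^2p .
\end{align*}
Then {\rm(H)} holds, and every $C^3$-curve $u$ in $N$ satisfies
$$
F(u)=a\,\nabla_x^2u_x+J_u\nabla_xu_x+b\,g_u(u_x,u_x)u_x .
$$
In particular, $F(u)$ is tangent to $N$ along $u$.
\end{lemma}

\begin{proof}
The commutator of two symmetric matrices is skew-symmetric, so (H) holds.
Differentiating $P^2=P$ and $Pu_x=u_x$, we obtain $PP_x=P_x(I-P)$ and
$(I-P)u_{xx}=P_xu_x$. Hence
\begin{equation}
-P_x=[P,P_x]-2PP_x,
\qquad
PP_xu_{xx}=(P_x)^2u_x .
\label{equation:projection}
\end{equation}
Differentiating $u=\pi(u)$ three times gives
$u_{xxx}=Pu_{xxx}+3P_xu_{xx}+d^3\pi_u(u_x,u_x,u_x)$. Using this and then
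\eqref{equation:projection}, we find
\begin{align*}
\nabla_x^2u_x&=P(Pu_{xx})_x=Pu_{xxx}+PP_xu_{xx}\\
&=u_{xxx}-3P_xu_{xx}+PP_xu_{xx}-d^3\pi_u(u_x,u_x,u_x)\\
&=u_{xxx}+3[P,P_x]u_{xx}-5(P_x)^2u_x-d^3\pi_u(u_x,u_x,u_x).
\end{align*}
Finally, $J_u\nabla_xu_x=S(u)u_{xx}$ and $g_u(u_x,u_x)=|u_x|^2$.
\end{proof}

\section{Parabolic Regularization}
\label{section:parabolic}
In this section and the next, $B$, $f$, $v_0$, $m$ and $r$ are as in
Theorem~\ref{theorem:system}. The reflection $x\mapsto-x$ replaces
$(a,B,f)$ by $(-a,B(y,-p),f(y,-p))$, and $t\mapsto-t$ replaces it by
$(-a,-B,-f)$. Both preserve (H). We therefore assume $a>0$ and work with
$t\geqslant0$.

For $\ep\in(0,1)$, let $v_0^\ep$ be the convolution of $v_0$ with a
standard mollifier of width $\ep$. Then $v_{0x}^\ep$ lies in every $H^k$,
and $\|v_{0x}^\ep\|_{H^k}\leqslant\|v_{0x}\|_{H^k}$ for $k\leqslant m$.
As $\ep\to0$, we have $v_0^\ep\to v_0$ uniformly and
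$v^\ep_{0x}\to v_{0x}$ in $H^m$. Consider
\begin{equation}
v_t=-\ep v_{xxxx}+F(v),\qquad v(0)=v_0^\ep .
\label{equation:regularized}
\end{equation}
By \eqref{equation:monomial}, $\|F(v)\|_{H^2}$ is bounded in terms of
$\|v_x\|_{H^4}$. Thus a solution satisfies
\begin{equation}
\|v_t\|_{H^1}\leqslant C,
\qquad
\|v_t\|_{H^2}\leqslant C+\ep\|v_x\|_{H^5},
\label{equation:vt}
\end{equation}
where $C$ depends only on $a$, $B$, $f$ and a bound for $\|v_x\|_{H^4}$.

\begin{proposition}
\label{proposition:parabolic}
There are $T_\ep\in(0,\infty]$ and a solution $v^\ep$ of
\eqref{equation:regularized} such that
$v^\ep-v_0^\ep\in C^1([0,T_\ep);H^k)$ for every $k$. If $T_\ep<\infty$,
then $\|v_x^\ep(t)\|_{H^4}$ is unbounded on $[0,T_\ep)$.
\end{proposition}

\begin{proof}
Put $L=a\p_x^3-\ep\p_x^4$ and $v=v_0^\ep+z$. The problem becomes
\begin{equation}
z(t)=\int_0^te^{(t-s)L}G(z(s))\,ds,
\qquad
G(z)=Lv_0^\ep+B(v,v_x)v_{xx}+f(v,v_x).
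\label{equation:duhamel}
\end{equation}
Let $k\geqslant5$. By the Leibniz rule and the Sobolev inequality,
$G:H^k\to H^{k-2}$ is Lipschitz on bounded sets. The symbol of $e^{tL}$
has modulus $e^{-\ep t\xi^4}$, so the norm of
$e^{tL}:H^{k-2}\to H^{k+1}$ is at most $C_\ep(1+t^{-3/4})$, which is
integrable near $t=0$. The contraction mapping principle therefore gives a
maximal solution $z\in C([0,T_\ep);H^5)$, and $\|z(t)\|_{H^5}$ is
unbounded if $T_\ep<\infty$. In that case $\|v_x(t)\|_{H^4}$ is unbounded
too, since otherwise \eqref{equation:vt} would also bound $\|z(t)\|$.

By the same two mapping properties and \eqref{equation:duhamel},
$z\in C([0,T_\ep);H^k)$ implies $z\in C([0,T_\ep);H^{k+1})$. Hence $z$,
and then $z_t$, is continuous with values in every $H^k$.
\end{proof}

\section{Energy Estimates}
\label{section:energy}
For a function $V$ on $\RR$ with values in a Euclidean space and with
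$V_x\in H^1$, define
$$
h_V=\bigl(|V_x|^2+|V_{xx}|^2\bigr)^{1/2},
\qquad
\phi_V(x)=1+\int_x^\infty h_V(y)^2\,dy .
$$
Then $1\leqslant\phi_V\leqslant1+\|V_x\|_{H^1}^2$. The Cauchy--Schwarz
inequality gives
\begin{align}
\|\phi_V-\phi_W\|_{L^\infty}
&\leqslant\|V_x+W_x\|_{H^1}\|V_x-W_x\|_{H^1},
\label{equation:phidiff}\\
\|\p_t\phi_V\|_{L^\infty}
&\leqslant2\|V_x\|_{H^1}\|V_t\|_{H^2},
\label{equation:phit}
\end{align}
the latter when $V$ also depends on $t$. The following is our basic
inequality.

\begin{lemma}
\label{lemma:key}
Let $\|V_x\|_{H^4}\leqslant M$, and put $h=h_V$, $\phi=\phi_V$. Let $A(x)$
be a skew-symmetric matrix of class $C^1$ with $|A|\leqslant M$ and
$|A_x|\leqslant Mh$. If $Z\in H^3$ and $Y,\rho\in L^2$ satisfy the
pointwise inequality
$$
|Y-aZ_{xxx}-AZ_{xx}|\leqslant Mh|Z_x|+\rho,
$$
then
$$
\int\phi\,Z\cdot Y\leqslant C(a,M)\bigl(\|Z\|^2+\|\rho\|^2\bigr).
$$
\end{lemma}

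\begin{proof}
Since $\phi_x=-h^2$ and $Z_x\cdot AZ_x=0$, integration by parts gives
\begin{align*}
\int\phi\,Z\cdot Z_{xxx}&=-\frac32\|hZ_x\|^2+\int\phi_{xx}\,Z\cdot Z_x,\\
\int\phi\,Z\cdot AZ_{xx}&=-\int Z\cdot(\phi A)_xZ_x .
\end{align*}
The functions $\phi$, $V_x$, $V_{xx}$ and $V_{xxx}$ are bounded in terms
of $M$, and $\phi_{xx}=-2V_x\cdot V_{xx}-2V_{xx}\cdot V_{xxx}$. Hence
$|\phi_{xx}|+|(\phi A)_x|\leqslant Ch$, and so
$$
\int\phi\,Z\cdot Y
\leqslant-\frac{3a}2\|hZ_x\|^2+C\|Z\|\bigl(\|hZ_x\|+\|\rho\|\bigr).
$$
As $a>0$, Young's inequality finishes the proof.
\end{proof}

We apply this first to the derivatives of $v^\ep$. Set
$$
E_m^\ep(t)=\sum_{k=1}^{m+1}\int\phi_{v^\ep(t)}\,|\p_x^kv^\ep(t)|^2,
$$
so that $\|v^\ep_x\|_{H^m}^2\leqslant E_m^\ep\leqslant
(1+\|v^\ep_x\|_{H^1}^2)\|v^\ep_x\|_{H^m}^2$.

\begin{lemma}
\label{lemma:energy}
There are $T,K>0$ depending only on $a$, $B$, $f$ and $r$, and a constant
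$C$ independent of $\ep$, such that $T_\ep>T$ and
$$
\|v_x^\ep(t)\|_{H^4}\leqslant K,
\qquad
E_m^\ep(t)\leqslant e^{Ct}E_m^\ep(0)
\qquad(0\leqslant t\leqslant T,\ 0<\ep<1).
$$
\end{lemma}

\begin{proof}
Write $v=v^\ep$, $h=h_v$, $\phi=\phi_v$ and $\mu=\max\{4,m-1\}$. We claim
that
\begin{equation}
\frac{d}{dt}E_m^\ep\leqslant CE_m^\ep
\quad\text{on}\quad[0,T_\ep).
\label{equation:claim}
\end{equation}
In this claim and its proof, $C$ depends only on $a$, $B$, $f$, $m$ and an
upper bound for $\|v_x(t)\|_{H^\mu}$. With $Z=\p_x^kv$, the equation
\eqref{equation:regularized} gives
\begin{equation}
\frac{d}{dt}E_m^\ep
=\sum_{k=1}^{m+1}\int
\Bigl\{2\phi\,Z\cdot\p_x^kF(v)+\phi_t|Z|^2
-2\ep(\phi Z)_{xx}\cdot Z_{xx}\Bigr\}.
\label{equation:three}
\end{equation}

For the first term let $A=B(v,v_x)$, so that $|A|\leqslant C$ and
$|A_x|\leqslant Ch$. By (H), the difference
$$
\p_x^kF(v)-aZ_{xxx}-AZ_{xx}
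=\sum_{l=1}^k\binom kl(\p_x^lA)\,\p_x^{k+2-l}v+\p_x^k\{f(v,v_x)\}
$$
is a sum of monomials of order at most $k+3$ with $j_1\leqslant k+1$.
There are two kinds.
\begin{itemize}
\item If $j_1=k+1$, the remaining indices add up to $1$ or $2$. The
monomial is then bounded pointwise by
$C(|v_x|+|v_x|^2+|v_{xx}|)|Z_x|\leqslant Ch|Z_x|$.
\item If $j_1\leqslant k$, we use
$j_2\leqslant\lfloor(m+4)/2\rfloor\leqslant\mu$. By
\eqref{equation:monomial}, the $L^2$-norm of the monomial is at most
$C\|v_x\|_{H^m}$.
\end{itemize}
Lemma~\ref{lemma:key} with $V=v$ and $Y=\p_x^kF(v)$ now shows that the
first term of \eqref{equation:three} contributes at most
$C\|v_x\|_{H^m}^2$.

By \eqref{equation:phit} and \eqref{equation:vt}, the second term
contributes at most
$$
C(1+\ep\|v_x\|_{H^5})\|v_x\|_{H^m}^2
\leqslant C\|v_x\|_{H^m}^2+C\ep\|v_x\|_{H^{m+1}}^2 .
$$
Here we used
$\|v_x\|_{H^5}\|v_x\|_{H^m}\leqslant C\|v_x\|_{H^4}\|v_x\|_{H^{m+1}}$,
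which follows by interpolating both factors between $H^4$ and $H^{m+1}$.
For the third term, $\phi\geqslant1$ and $|\phi_x|+|\phi_{xx}|\leqslant C$
give
$$
-2\ep\int(\phi Z)_{xx}\cdot Z_{xx}
\leqslant-\ep\|Z_{xx}\|^2+C\ep\|Z\|_{H^1}^2 .
$$
Altogether,
$$
\frac{d}{dt}E_m^\ep
\leqslant C\|v_x\|_{H^m}^2+C\ep\|v_x\|_{H^{m+1}}^2
-\ep\|v_{xxx}\|_{H^m}^2 .
$$
Integration by parts shows that
$\|v_x\|_{H^{m+1}}^2\leqslant\|v_x\|^2+\|v_x\|_{H^m}\|v_{xxx}\|_{H^m}$,
so Young's inequality yields \eqref{equation:claim}.

We first use \eqref{equation:claim} with $4$ in place of $m$. Put
$K^2=(1+r^2)r^2+1$, so that $E_4^\ep(0)\leqslant K^2-1$. As long as
$E_4^\ep\leqslant K^2$, we have $dE_4^\ep/dt\leqslant C_0$ with
$C_0=C_0(a,B,f,r)>0$. Hence $E_4^\ep\leqslant K^2$ on
$[0,T]\cap[0,T_\ep)$ for $T=1/(2C_0)$, and
Proposition~\ref{proposition:parabolic} forces $T_\ep>T$. For
$m\geqslant5$ we have $\mu=m-1$. Induction on $m$ and Gronwall's
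inequality therefore give the bound for $E_m^\ep$ on the same interval.
\end{proof}

Next we apply Lemma~\ref{lemma:key} to a difference. Let
$$
X_T=\{v\in C([0,T]\times\RR;\RR^d)\mid
v_x\in L^\infty(0,T;H^4),\ v_t\in L^\infty(0,T;H^2)\}.
$$

\begin{lemma}
\label{lemma:comparison}
Let $v,w\in X_T$ for some $T>0$. Suppose that $v(0)=w(0)$ and that, almost
everywhere,
$$
v_t=F(v),\qquad (v-w)\cdot\bigl(w_t-F(w)\bigr)=0 .
$$
Then $v=w$.
\end{lemma}

\begin{proof}
The function $z=v-w$ vanishes at $t=0$. It is therefore Lipschitz in $t$
with values in $H^2$, and it belongs to $L^\infty(0,T;H^5)$. Take the
$\RR^{2d}$-valued function $V=(v,w)$, and put $h=h_V$, $\phi=\phi_V$,
$A=B(v,v_x)$ and $Y=F(v)-F(w)$. By hypothesis $z\cdot z_t=z\cdot Y$.
With constants depending on $v$ and $w$, we have $|A|\leqslant C$ and
$|A_x|\leqslant Ch$, and
$$
Y-az_{xxx}-Az_{xx}
=\{B(v,v_x)-B(w,w_x)\}w_{xx}+f(v,v_x)-f(w,w_x)
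$$
is bounded pointwise by
$$
C\bigl(|w_{xx}|+|v_x|^2+|w_x|^2\bigr)(|z|+|z_x|)\leqslant Ch|z_x|+C|z| .
$$
Also $\phi_t$ is bounded, by \eqref{equation:phit}. Thus $\int\phi|z|^2$
is a Lipschitz function of $t$, and Lemma~\ref{lemma:key} gives, for
almost every $t$,
$$
\frac d{dt}\int\phi|z|^2=\int\phi_t|z|^2+2\int\phi\,z\cdot Y
\leqslant C\int\phi|z|^2 .
$$
Gronwall's inequality shows that $z=0$.
\end{proof}

By the reflections of Section~\ref{section:parabolic},
Lemma~\ref{lemma:comparison} also holds for $a<0$ and on $[-T,0]$.

\section{Proof of Theorems \ref{theorem:main} and \ref{theorem:system}}
\label{section:proof}

\begin{proof}[Proof of Theorem~\ref{theorem:system}]
As before, it is enough to treat $a>0$ and $t\geqslant0$. Let $T$ and $K$
be given by Lemma~\ref{lemma:energy}.

\smallskip\noindent
\emph{Existence.}
By Lemma~\ref{lemma:energy} and \eqref{equation:vt}, the functions
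$v_t^\ep$ and $\p_x^jv^\ep$ $(1\leqslant j\leqslant4)$ are bounded on
$[0,T]\times\RR$, uniformly in $\ep$. By the Arzel\`a--Ascoli theorem,
$v^\ep$ converges locally uniformly to some $v$ along a sequence
$\ep\to0$. Interpolation between $C^0$ and $C^4$ on bounded intervals
shows that $\p_x^jv^\ep\to\p_x^jv$ locally uniformly for $j\leqslant3$.
Moreover $\ep v^\ep_{xxxx}\to0$ uniformly. Hence $v$ is a classical
solution of \eqref{equation:system}.

The functions $v_x^\ep(t)$ are bounded in $H^m$ uniformly in $\ep$ and
$t$, so they converge weakly in $H^m$ to $v_x(t)$ for each $t$.
Consequently $\|v_x(t)\|_{H^4}\leqslant K$, and $v_x(t)$ is bounded in
$H^m$. Since $v_x$ is continuous in $(t,x)$, it is weakly continuous in
$t$ with values in $H^m$.

\smallskip\noindent
\emph{Uniqueness.}
A continuous solution with $v_x\in L^\infty(0,T;H^4)$ belongs to $X_T$,
because $v_t=F(v)$. By Lemma~\ref{lemma:comparison}, there is at most one
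such solution with given initial value.

\smallskip\noindent
\emph{Continuity in time.}
Give $H^m$ the equivalent Hilbert norm
$\|Z\|_*^2=\sum_{j=0}^m\int\phi_{v_0}|\p_x^jZ|^2$. By \eqref{equation:vt},
$\|v_x^\ep(t)-v_{0x}^\ep\|\leqslant Ct$. Interpolation with the
$H^2$-bound gives $\|v_x^\ep(t)-v_{0x}^\ep\|_{H^1}\leqslant Ct^{1/2}$.
Thus \eqref{equation:phidiff} shows that, as $\ep\to0$,
$$
\phi_{v_0}\leqslant\bigl(1+Ct^{1/2}+o(1)\bigr)\phi_{v^\ep(t)},
\qquad
E_m^\ep(0)\to\|v_{0x}\|_*^2 .
$$
By Lemma~\ref{lemma:energy} we obtain, along our sequence,
$$
\|v_x(t)\|_*^2\leqslant\liminf_{\ep\to0}\|v_x^\ep(t)\|_*^2
\leqslant(1+Ct^{1/2})e^{Ct}\|v_{0x}\|_*^2 .
$$
Together with weak continuity, this proves that $v_x(t)\to v_{0x}$ in
$H^m$ as $t\downarrow0$.

Now let $t_0\in[0,T]$. Each of $v(t_0+t,x)$ (if $t_0<T$) and $v(t_0-t,-x)$
(if $t_0>0$) solves a system satisfying (H) with the same $a$, and its
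initial value has derivative in $H^m$. By uniqueness, it agrees for small
$t\geqslant0$ with the solution constructed above from that initial value.
Hence $v_x$ is continuous in $H^m$ from both sides at $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Take $B$ and $f$ from Lemma~\ref{lemma:reduction}. By that lemma, the
solutions of \eqref{equation:pde}--\eqref{equation:data} in
$C([-T,T];H^{m+1}(\RR;N))$ are exactly the $N$-valued solutions of
\eqref{equation:system} with $v_0=u_0$ in the class of
Theorem~\ref{theorem:system}. Uniqueness therefore follows from
Lemma~\ref{lemma:comparison}.

By Lemma~\ref{lemma:norm}, $u_{0x}\in H^m$ and
$\|u_{0x}\|_{H^4}\leqslant r$, where $r$ depends only on $N$ and
$\|u_{0x}\|_{H^4(\RR;TN)}$. Let $v$ be the solution given by
Theorem~\ref{theorem:system}. Since $\|v_x(t)\|_{H^4}\leqslant K$, we have
$|v_t|=|F(v)|\leqslant C_1$ with $C_1=C_1(a,b,N,r)>0$. Replace $T$ by
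$\min\{T,\delta/(2C_1)\}$, which still depends only on $a$, $b$, $N$ and
$r$. Then $v$ takes values in $N_\delta$ for $|t|\leqslant T$.

It remains to show that $v$ takes values in $N$. Put $w=\pi(v)$. This
mapping is $N$-valued, and $w(0)=u_0=v(0)$. By the chain rule, $w_x$ is
bounded in $H^4$ and $w_t$ is bounded in $H^2$. The vector $w_t$ is
tangent to $N$ at $w$, and so is $F(w)$ by Lemma~\ref{lemma:reduction},
while $v-w$ is normal there. Hence
$$
(v-w)\cdot\bigl(w_t-F(w)\bigr)=0 .
$$
Lemma~\ref{lemma:comparison}, applied on $[0,T]$ and on $[-T,0]$, gives
$v=w$. Thus $u=v$ is the required solution.
\end{proof}

\begin{remark}
The identity $J^2=-I$ was not used beyond the skew-adjointness of $J$.
Theorem~\ref{theorem:main} therefore holds on every compact Riemannian
manifold, with $J$ any smooth skew-adjoint $(1,1)$-tensor field. As in
\cite{Onodera}, the weight is monotone in $x$, so the argument does not
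apply to the closed curves of \cite{CO}.
\end{remark}

\end{document}
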